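\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the multiplicity formula\\ for very critical $p$-adic eigenforms}
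\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hellmann, Hernandez and Schraen showed that, on a definite unitary group in three variables, a generic crystalline eigenspace of overconvergent forms has $2^r$ times the dimension of its classical subspace, where $r$ counts the very critical embeddings. We give a short proof. The local model of the trianguline variety for $\GL_3$ is, up to a smooth factor, the variety of $2\times3$ matrices of rank at most one. A dimension count on this variety shows that the dual of the patched module inherits freeness from a single smooth companion point.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to explain, by elementary commutative algebra, why a classical and a non-classical $p$-adic automorphic form can have the same weight and the same Hecke eigenvalues.

In small slope this is excluded by Coleman's theorem \cite{Col} and its generalizations. For definite unitary groups and crystalline systems of eigenvalues, Breuil, Hellmann and Schraen used patching to remove the condition on the slope. Under Taylor--Wiles and genericity hypotheses, such a system of dominant weight always has a classical eigenvector \cite{BHS3}, and all its eigenvectors are classical if the trianguline variety is smooth at the corresponding point \cite{BHS2}. Hellmann, Hernandez and Schraen \cite{HHS} discovered that the second statement can fail at singular points.

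\begin{theorem}[{\cite[Thm.~1.1]{HHS}}]\label{thm:exist}
On some definite unitary group in three variables there is an eigenspace of overconvergent forms, of finite slope and dominant algebraic weight, whose classical subspace is nonzero and proper.
\end{theorem}

They deduce this from an exact formula, which is their main theorem. The related occurrence of locally algebraic constituents outside the socle of completed cohomology is studied for $\GL_n$ in \cite{Ding} and \cite{BD2}.

To state the formula, fix a CM field $E$ with maximal totally real subfield $F$, such that the places of $F$ above $p$ split in $E$. Fix a unitary group $U$ in three variables for $E/F$, viewed over $\QQ$, with $U(\mathbb R)$ compact and $G=U(\QQ_p)=\prod_{v|p}\GL_3(F_v)$. Let $L/\QQ_p$ be a large finite extension and $\Sigma=\Hom(F,L)$. For a tame level $K^p$ and a dominant algebraic weight $\lambda$, the spaces $S^{\cl}_\lambda(K^p)\subset S^\dagger_\lambda(K^p)$ of classical and overconvergent forms carry an action of a Hecke algebra $\mathbb T$, which includes the operators at $p$ (see \S\ref{ss:forms}).

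Let $\chi:\mathbb T\to L$ be a character of finite slope with $S^\dagger_\lambda(K^p)[\chi]\neq0$. Let $\rho:\Gal_E\to\GL_3(L)$ be its Galois representation and $\ol\rho$ the reduction. The Taylor--Wiles hypothesis is
\begin{equation}\label{TW}
\left\{\begin{array}{l}
p>2,\ \zeta_p\notin E,\text{ and $E/F$ is unramified at the finite places;}\\
U\text{ is quasi-split at the finite places, and $K^p$ is hyperspecial at the inert ones;}\\
\ol\rho\text{ is absolutely irreducible and $\ol\rho(\Gal_{E(\zeta_p)})$ is adequate.}
\end{array}\right.
\end{equation}
Suppose that for each $v|p$ the representation $\rho_v$ is crystalline with distinct Hodge--Tate weights. Suppose also that it is \emph{$\varphi$-generic}: the eigenvalues of the linearized Frobenius satisfy $\varphi_i/\varphi_j\notin\{1,q_v\}$ for $i\ne j$, where $q_v$ is the order of the residue field. The part of $\chi$ at $p$ orders these eigenvalues. For each $\tau\in\Sigma$, the $\tau$-component of $\prod_{v|p}D_{\mathrm{dR}}(\rho_v)$ therefore has two complete flags: the flag $\cF_\tau$ given by this refinement, and the Hodge flag $\cH_\tau$. The embedding $\tau$ is \emph{very critical} if $\cF_\tau=\cH_\tau$.

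\begin{theorem}[{\cite[Thm.~1.2 and \S7.7]{HHS}}]\label{thm:main}
Assume \eqref{TW}, and assume that the $\rho_v$ for $v|p$ are crystalline and $\varphi$-generic with distinct Hodge--Tate weights. If $r$ is the number of very critical embeddings, then
\[\dim S^\dagger_\lambda(K^p)[\chi]=2^r\dim S^{\cl}_\lambda(K^p)[\chi].\]
\end{theorem}

There is no condition on the decomposition of $p$ in $F$, and $K^p$ need not be small. We prove the theorem in the following form. Let $V\subset S^\dagger_\lambda(K^p)$ be the generalized eigenspace of $\chi$, and let $\mathbf T$ be the image of $\mathbb T\otimes L$ in $\End_L(V)$. This is a local Artinian algebra.

\begin{theorem}\label{thm:free}
Under the same assumptions, $V$ is a free $\mathbf T$-module of rank $\dim S^{\cl}_\lambda(K^p)[\chi]$, and the socle of $\mathbf T$ has dimension $2^r$.
\end{theorem}

Theorem \ref{thm:main} follows, since $S^\dagger_\lambda(K^p)[\chi]$ is the socle of $V$.

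Here is the argument for $r=1$. Patching deforms $V$ to a maximal Cohen--Macaulay module over a local ring $R$. A short computation shows that $R$ is a power series ring over the completed local ring at the origin of
\[\operatorname{rank}\begin{pmatrix}x&y&z_2\\ b&e&u\end{pmatrix}\le1 .\]
This ring has Cohen--Macaulay type $2$, so the point is to show that the module is free. An embedding of Verma modules $M(s\cdot\lambda)\subset M(\lambda)$, with $s$ a simple reflection, maps it onto the analogous module at a companion point, taken in fixed weight. The companion point is smooth, so this quotient is free over its support. We lift a basis. If the lift were not a basis, it would degenerate along a divisor, and that divisor could meet the support of the quotient only in singular points of $R$. By Krull's principal ideal theorem, the singular locus is too small for this.

The proof in \cite{HHS} and ours both start from the results of \cite{CEGGPS,BHS1,BHS2,BHS3}, which are stated in Section \ref{sec:global}. From there, \cite{HHS} extends the patching functor to deformations of category $\cO$ and uses partially de Rham deformation spaces, a compatibility of infinitesimal characters, Soergel's Endomorphismensatz, Bezrukavnikov's functor and a free resolution checked by computer. We use none of these, and no result of \cite{HHS}. Their method also determines the patching functor on a whole block of category $\cO$ \cite[Thm.~1.4]{HHS}, which ours does not.

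The insight that the patched module is a sum of dualizing modules belongs to \cite{HHS}; our freeness statement is the dual form of the case $w=1$ of their Theorem 1.3. The equations \eqref{eq:Y} with $t=0$ appear in their \S7.3. Freeness of patched modules over regular rings is the method of Diamond \cite{Dia} and Fujiwara. Manning \cite{Man} obtained multiplicities $2^k$ for Shimura curves from divisors on singular patched rings. Extending a trivialization from a subvariety is an idea familiar from the local Lefschetz theorems \cite{SGA2}.

Section \ref{sec:local} contains the new part of the proof, namely the determinantal equations and the freeness criterion. Section \ref{sec:global} recalls patching, and Section \ref{sec:main} proves Theorem \ref{thm:free}. Section \ref{sec:exist} derives Theorem \ref{thm:exist}.

\subsection*{Notations}

We write $B=TN\subset G$ for the upper triangular Borel subgroup, and $T_0$, $N_0$ for the integral points of $T$, $N$. We set $T^+=\{h\in T\mid hN_0h^{-1}\subset N_0\}$. Over $L$, the Lie algebra of $G$ is $\mathfrak g=\mathfrak{gl}_3^\Sigma$. Its Weyl group $W=\mathfrak S_3^\Sigma$ has simple reflections $s_{1,\tau},s_{2,\tau}$ and longest element $w_0$. The Verma module of highest weight $\mu$ is $M(\mu)$ and its simple quotient is $L(\mu)$. We write $w\cdot\lambda$ for the dot action and $\cO_\lambda$ for the block of category $\cO$ containing $L(\lambda)$. Finally $n=|\Sigma|$, and MCM stands for maximal Cohen--Macaulay. An MCM module over a regular local ring is free, by the Auslander--Buchsbaum formula.

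\section{Local models}\label{sec:local}

\subsection{Equations}\label{ss:eq}

Let $X$ be the $L$-scheme of triples $(\cF,\cH,\nu)$, where $\cF$ and $\cH$ are complete flags in $L^3$ and $\nu$ is an endomorphism preserving both. Let $t_i$ be the eigenvalue of $\nu$ on $\cF_i/\cF_{i-1}$. For $w\in\mathfrak S_3$, let $X_w$ be the reduced closure of the locus where the flags have relative position $w$. A bar over a subscheme denotes its intersection with $t_1=t_2=t_3=0$.

Locally, $X$ is the product of $\Aff^3$ and the fiber where $\cF$ is the standard flag. This decomposition respects the $X_w$, the $t_i$ and the locus $\nu=0$. In the fiber we use the chart $\cH_1=\langle\mathbf v\rangle$, $\cH_2=\ker\mathbf f$, where
\[
\nu=\begin{pmatrix}t_1&a&c\\0&t_2&b\\0&0&t_3\end{pmatrix},\qquad
\mathbf v=\begin{pmatrix}1\\x\\z_2\end{pmatrix},\qquad
\mathbf f=(z_1,\,y,\,1),\qquad z_1=-z_2-xy .
\]
Any pair of flags lies in this chart for a suitable basis (choose a third flag opposite to both). The flags are equal exactly when $x=y=z_2=0$.

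Let $Y$, $Y_1$, $Y_2$ be the intersections of $X_{w_0}$, $X_{s_1w_0}$, $X_{s_2w_0}$ with the chart. They are the closures of the loci $z_1z_2\ne0$, $z_1=0\ne z_2$ and $z_2=0\neq z_1$. In particular $z_i$ vanishes on $Y_i$.

Let $\Delta$ be the scheme of $2\times3$ matrices whose $2\times2$ minors vanish. It is integral and Cohen--Macaulay of dimension $4$, and smooth away from the origin \cite[\S7.3]{BH}.

\begin{prop}\label{prop:eq}
\begin{enumerate}
\item[(i)] Put $e=cy-a$ and $u=t_3-t_2$. The matrix
$\left(\begin{smallmatrix}x&y&z_2\\ b&e&u\end{smallmatrix}\right)$
and the functions $c,t_2$ define an isomorphism $Y\simeq\Delta\times\Aff^2$.
\item[(ii)] We have $Y_2\simeq\Aff^6$, and $\ol Y_2$ is the closed subscheme $z_2=0$ of $\ol Y$.
\item[(iii)] The scheme $\ol Y$ has dimension $3$. It contains the affine $3$-spaces
\[C=\{\nu=0\},\qquad C'=\{t_1=t_2=t_3=z_2=a=0,\ b=cx\}.\]
As a scheme, it coincides with $C$ where $z_1z_2\neq0$ and with $C'$ where $cz_1\ne0$.
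\end{enumerate}
\end{prop}

\begin{proof}
(i) Where $z_1z_2\neq0$, the endomorphism $\nu$ preserves $\cH$ if and only if $\nu\mathbf v=t_3\mathbf v$ and $\mathbf f\nu=t_1\mathbf f$. The eigenvalues are read off from the last entry of $\mathbf v$ and the first entry of $\mathbf f$. In coordinates:
\begin{equation}\label{eq:Y}
t_3-t_1=ax+cz_2,\quad (t_3-t_2)x=bz_2,\quad (t_1-t_2)y=az_1,\quad t_1-t_3=by+cz_1 .
\end{equation}
Eliminate $t_1$ with the first equation. The other three become
\begin{equation}\label{eq:minors}
xu=bz_2,\qquad yu=ez_2,\qquad xe=yb .
\end{equation}
So \eqref{eq:Y} defines a closed subscheme isomorphic to $\Delta\times\Aff^2$. As it is integral, it is $Y$.

(ii) Where $z_2=0\ne z_1$, the function $x$ is invertible and the conditions are $\nu\mathbf v=t_2\mathbf v$ and $\mathbf f\nu=t_1\mathbf f$. Given $z_2=0$, these two conditions amount to $t_2-t_1=ax$ and $t_1-t_3=by-cxy$. They define an affine space with coordinates $x,y,a,b,c,t_2$, which is therefore $Y_2$. When the $t_i$ vanish, the conditions here and in (i) both read $\nu\mathbf v=0$, $\mathbf f\nu=0$.

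(iii) The flags $\cH$ in relative position $w$ form a variety of dimension $\ell(w)$. For each of them, the nilpotent $\nu$ preserving both flags form a vector space of dimension $3-\ell(w)$. Hence $\dim\ol Y\le3$. The equations of $\ol Y$ are
\[ax+cz_2=bz_2=az_1=by+cz_1=0,\]
and they hold on $C$ and $C'$. If $z_1z_2$ is invertible, they give $a=b=c=0$. If $cz_1$ is invertible, they give $a=0$ and then $z_2=0$. In that case $z_1=-xy$, so $y$ is invertible and $b=cx$.
\end{proof}

Consider the closed subschemes
\[P=\{0\}\times\Aff^2\ \subset\ D=\{z_2=u=0\}\ \subset\ Y .\]
The proposition has the following consequences.
\begin{enumerate}
\item[(A)] $Y$ is smooth outside $P$. The codimensions of $D$, $\ol Y$, $P$, $\ol P$ in $Y$ are $1$, $3$, $4$, $5$.
\item[(B)] Near a point of $D\smallsetminus P$, one equation suffices to define $D$ in $Y$. Indeed, one of $x,y,b,e$ is invertible there, so \eqref{eq:minors} makes one of $z_2,u$ a multiple of the other.
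\item[(C)] $\ol Y_2$ is defined in $D$ by $t_1=t_2=0$.
\end{enumerate}

\subsection{A freeness criterion}\label{ss:crit}

Fix an $L$-point $o=(o_\tau)$ of $C^\Sigma$. Let $J$ be the set of $\tau$ for which $o_\tau$ is the origin, and put $r=|J|$. For $\tau\notin J$ we have $o_\tau\notin P$.

For $I\subset J$, let $R_I$ be a power series ring, in a number of variables independent of $I$, over the completed local ring at $o$ of
\[\prod_{\tau\in I}Y_2\times\prod_{\tau\notin I}Y .\]
These rings are Cohen--Macaulay normal domains of the same dimension $d$, and $R_J$ is regular. Write $R=R_\emptyset$. Let $t$ be the family of the $3n$ functions $t_{i,\tau}$, and put $\ol R_I=R_I/(t)$. By Proposition \ref{prop:eq}(ii), $\ol R_I=\ol R/(z_{2,\tau})_{\tau\in I}$.

Let $D_\tau,P_\tau\subset\Spec R$ be the preimages of $D,P$ under the projection to the factor $\tau$. The map $\Spec R\to Y^\Sigma$ is flat with regular fibers. Hence $R$ is regular outside $\bigcup_{\tau\in J}P_\tau$, and codimensions of conditions on different factors add.

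\begin{lemma}\label{lem:meet}
Every irreducible closed subset $Z\subset\Spec R$ of dimension $d-1$ meets $\Spec\ol R_J$ in a point at which $R$ is regular.
\end{lemma}

\begin{proof}
All the intersections below contain the closed point. We use Krull's height theorem, together with the fact that height and coheight are complementary in a complete local domain.

For $I\subset J$ put $D_I=\bigcap_{\tau\in I}D_\tau$. We show by induction on $I$ that
\begin{equation}\label{eq:dim}
\dim(Z\cap D_I)\ge d-|I|-1 .
\end{equation}
This holds for $I=\emptyset$. Let $Z'$ be a component of $Z\cap D_I$ of dimension at least $d-|I|-1$. Let $\tau\in J\smallsetminus I$, and let $Z''$ be a component of $Z'\cap D_\tau$. Since $D_\tau$ is defined by two equations, (A) gives
\[\dim Z''\ge d-|I|-3>d-|I|-4=\dim(D_I\cap P_\tau).\]
So the generic point of $Z''$ is not in $P_\tau$. By (B), $D_\tau$ is defined by one equation at that point. Hence $\dim Z''\ge\dim Z'-1$, which proves \eqref{eq:dim} for $I\cup\{\tau\}$.

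By (C), $\Spec\ol R_J$ is defined in $D_J$ by $2r+3(n-r)=3n-r$ equations. Thus $Z\cap\Spec\ol R_J$ has dimension at least $d-3n-1$. By (A), each $P_\tau\cap\Spec\ol R$ with $\tau\in J$ has dimension $d-5-3(n-1)=d-3n-2$. These sets therefore do not cover $Z\cap\Spec\ol R_J$.
\end{proof}

\begin{prop}\label{prop:crit}
An MCM $R$-module of rank $m$ which surjects onto $\ol R_J^{\,m}$ is free.
\end{prop}

\begin{proof}
Call the module $M$, and lift the standard basis of $\ol R_J^{\,m}$ to obtain $\phi:R^m\to M$. Let $\mathfrak q$ be a prime of height one. By Lemma \ref{lem:meet} there is a prime $\fp\supset\mathfrak q$ in $\Spec\ol R_J$ with $R_\fp$ regular. Then $M_\fp$ is free of rank $m$. The composite $R^m\to M\to\ol R_J^{\,m}$ becomes the identity over the residue field $k(\fp)$. So $\phi\otimes k(\fp)$ is injective, hence bijective. It follows that $\phi_\fp$ is an isomorphism, and so is its localization $\phi_{\mathfrak q}$.

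Both $R^m$ and $M$ are MCM over a normal domain, hence reflexive. A map of reflexive modules which is bijective at all primes of height one is bijective.
\end{proof}

\begin{lemma}\label{lem:type}
The quotient of $R$ by any system of parameters has socle of dimension $2^r$.
\end{lemma}

\begin{proof}
This dimension is the Cohen--Macaulay type $\dim_L\operatorname{Ext}^d_R(L,R)$, so it does not depend on the system of parameters \cite[\S1.2]{BH}. The ring $R$ is a power series ring over the completed local ring of $\Delta^r$ at the origin. Four linear equations on $\Delta$ specialize the matrix to $\left(\begin{smallmatrix}x&y&0\\0&x&y\end{smallmatrix}\right)$, with quotient ring $L[x,y]/(x,y)^2$. Hence one quotient of $R$ by a system of parameters is $\bigl(L[x,y]/(x,y)^2\bigr)^{\otimes r}$. Its socle has dimension $2^r$.
\end{proof}

\section{Global construction}\label{sec:global}

Nothing in this section is new. We keep the assumptions of Theorem \ref{thm:main}.

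\subsection{Automorphic forms and patching}\label{ss:forms}

Let $\Pi$ be the Banach representation of $G$ on the continuous functions $U(\QQ)\backslash U(\Aff^\infty)/K^p\to L$. The space $S^\dagger_\lambda(K^p)$ consists of the vectors of $(\Pi^{\la})^{N_0}$ on which the Lie algebra of $T$ acts by $\lambda$. Its subspace $S^{\cl}_\lambda(K^p)$ consists of the locally algebraic ones. An element $h\in T^+$ acts on $N_0$-invariants by the average of the operators $gh$ over $g\in N_0/hN_0h^{-1}$.

Let $S$ be a finite set of places of $F$, containing those above $p$, outside which $K^p$ is hyperspecial. Then $\mathbb T=\mathbb T^S\otimes\mathbb Z[T^+]$, where $\mathbb T^S$ is the spherical Hecke algebra away from $S$. On $T^+$, the character $\chi$ is the product of the algebraic character $\lambda$ and an unramified character $\varepsilon$ of $T$ \cite[Lem.~2.1]{BHS2}. We set $V^{\cl}=V\cap S^{\cl}_\lambda(K^p)$.

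On the summand $\Pi_{\ol\rho}$ of $\Pi$ attached to $\ol\rho$, the algebra $\mathbb T^S\otimes L$ acts through the global deformation ring with $p$ inverted. The operators at the split places outside any finite set generate a dense subalgebra of that ring. So $V$ and $\mathbf T$ do not depend on $S$, and we take $S$ to consist of split places.

Until \S\ref{ss:level} we assume that $K^p$ is small enough for patching. This can be arranged by passing to a normal open subgroup at one split place. By \cite[\S2]{CEGGPS} and \cite[Thm.~3.5]{BHS1} there are
\begin{itemize}
\item a power series ring $S_\infty$ over $\cO_L$, with augmentation ideal $\fa$;
\item a local $S_\infty$-algebra $R_\infty$, which is a power series ring over the completed tensor product of the (reduced, $p$-torsion free) local lifting rings at $S$, and which surjects onto the global deformation ring;
\item a Banach representation $\Pi_\infty$ of $G$ with a commuting action of $R_\infty$, such that $\Pi_\infty[\fa]=\Pi_{\ol\rho}$ and the dual of $\Pi_\infty$ is finite projective over $S_\infty[[K_p]][1/p]$ for $K_p\subset G$ compact open.
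\end{itemize}
Let $\widehat R_\infty$ be the completion of $R_\infty[1/p]$ at the maximal ideal $\fm_\rho$ defined by $\rho$. Let $\Lambda$ be the completion of $S_\infty[1/p]$ at $\fa$. It is a power series ring over $L$.

\subsection{The patching functor}

An object $Q$ of $\cO_\lambda$ is a union of algebraic representations of $B$, so $B$ acts on the homomorphisms from $Q$ to a representation of $G$. For $k\ge1$ put
\[
V_k(Q)=\Hom_{U(\mathfrak g)}\bigl(Q,\Pi_\infty[\fa^k]^{\la}\bigr)^{N_0}[\fm_\rho^\infty][\fm_\varepsilon^\infty],
\qquad
\cM(Q)=\varprojlim_kV_k(Q)^* .
\]
Here $\fm_\varepsilon\subset L[T^+]$ is the kernel of $\varepsilon$, and the star is the $L$-linear dual. Then $\cM(Q)$ is an $\widehat R_\infty$-module with $\cM(Q)\otimes_\Lambda L=V_1(Q)^*$. Evaluation at the highest weight vector gives
\[V_1(M(\lambda))=V,\qquad V_1(L(\lambda))=V^{\cl}.\]

\begin{prop}[{\cite[\S\S5.2--5.3]{BHS3}}]\label{prop:exact}
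The functors $V_k$ are exact and have finite dimensional values. In particular $\cM$ and $\cM\otimes_\Lambda L$ are exact.
\end{prop}

\begin{proof}
We recall the reason. The functor $\Hom_{U(\mathfrak g)}(-,\Pi_\infty[\fa^k]^{\la})$ is exact by \cite[Lem.~5.2.5]{BHS3}, because the dual of $\Pi_\infty[\fa^k]$ is finite projective over $\cO_L[[K_p]][1/p]$. Its values are smooth representations of $B$, so their $T_0N_0$-invariants $H(Q)$ are exact in $Q$.

Fix $h\in T^+$ which strictly contracts $N_0$. For a Verma module $Q$, the Riesz theory of \cite[\S4.2]{Em} splits $H(Q)$ into a finite dimensional part on which $h-\varepsilon(h)$ is nilpotent and a part on which it is bijective. Such a splitting is functorial. Its existence passes to kernels, cokernels and extensions, hence to all $Q\in\cO_\lambda$. The nilpotent part is thus exact in $Q$, and $V_k(Q)$ is a generalized eigenspace in it.
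\end{proof}

Choose bases so that the triples $o_\tau=(\cF_\tau,\cH_\tau,0)$ attached to $\chi$ lie in the chart of \S\ref{ss:eq}. This gives a point $o\in C^\Sigma$, and the set $J$ of \S\ref{ss:crit} is the set of very critical embeddings.

The map to the local model requires a deformation of these bases, which is a formally smooth datum. We adjoin the corresponding formal variables to both $\widehat R_\infty$ and $\Lambda$, extend scalars in $\cM$, and keep the same notation. This affects neither Proposition \ref{prop:exact} nor the formula $\cM(Q)\otimes_\Lambda L=V_1(Q)^*$.

\begin{theorem}[Breuil--Hellmann--Schraen]\label{thm:BHS}
There is a quotient $A$ of $\widehat R_\infty$ which is a power series ring over the completed local ring of $X^\Sigma$ at $o$, with the following properties. For $w\in W$, let $A_w$ be the quotient of $A$ defined by $\prod_\tau X_{w_\tau}$; it is zero if this variety does not contain $o$.
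\begin{enumerate}
\item[(i)] For each $w\in W$ there is an $A_{ww_0}$-module $\cN_w$, finite free over $\Lambda[[t]]$, with
\[\cN_w/(t)\simeq\cM(M(w\cdot\lambda))\]
as $\widehat R_\infty$-modules. If $\cN_w\ne0$, then $\dim A_{ww_0}=\dim\Lambda[[t]]$, so that $\cN_w$ is MCM.
\item[(ii)] The quotient $\cM(L(\lambda))$ of $\cM(M(\lambda))$ is annihilated by the entries of all the $\nu_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}[References]
The module $\cN_w$ is the completed stalk, at the point $(\rho,(w\cdot\lambda)\varepsilon)$, of the coherent sheaf dual to the Jacquet module of $\Pi_\infty$. This sheaf is locally finite projective over the product of $(\operatorname{Spf}S_\infty)^{\mathrm{rig}}$ and weight space \cite[proof of Prop.~3.11]{BHS1}. Its fiber at a fixed weight is dual to the highest weight vectors of that weight, which gives the description by a Verma module.

The support of the sheaf is the patched eigenvariety. It is reduced, and it is a union of irreducible components of the product of the trianguline variety, the lifting spaces away from $p$ and a polydisc \cite[Cor.~3.20, Thm.~3.21]{BHS1}. Since $\rho$ is automorphic \cite[Thm.~5.1.3]{BHS3}, the lifting spaces away from $p$ are smooth at $\rho$ \cite[proof of Cor.~3.12]{BHS2}.

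The ring $A$ is defined by asking that the triangulations attached to the refinement deform, after inverting the period of $\QQ_p(1)$. Its formal smoothness over the local model is \cite[Cor.~3.5.8]{BHS3}. By \cite[Cor.~3.7.8]{BHS3} (see the erratum in \cite{BD1}), the completed local ring of the above product at the point in question is $A_{ww_0}$, provided the point lies on it. By \cite[(3.30)]{BHS3}, the functions $t$ measure the variation of the weight. As $A_{ww_0}$ is then a domain, it is the completed local ring of the patched eigenvariety whenever $\cN_w\neq0$. This gives (i).

Finally, $\cM(L(\lambda))$ is a module over the crystalline quotient of $\widehat R_\infty$ \cite[Rem.~4.3.1 and proof of Thm.~5.3.3, Step 7]{BHS3}. The operator $\nu$ vanishes on de Rham deformations, which gives (ii).
\end{proof}

\section{Main results}\label{sec:main}

For $I\subset J$ put $s_I=\prod_{\tau\in I}s_{2,\tau}$. Then $A_{s_Iw_0}$ is the ring $R_I$ of \S\ref{ss:crit}. We write
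\[\cN_I=\cN_{s_I},\qquad \cN=\cN_\emptyset,\qquad \ol\cN_w=\cN_w/(t),\qquad \cN^{\cl}=\cM(L(\lambda)),\]
and $m=\dim S^{\cl}_\lambda(K^p)[\chi]$. Since $V\ne0$, we have $\cN\neq0$, and so $\dim\Lambda=d-3n$.

\subsection{Supports and ranks}

The Verma modules $M(w\cdot\lambda)$ are submodules of $M(\lambda)$. The kernel of $M(\lambda)\to L(\lambda)$ is the sum of the $M(s_{i,\tau}\cdot\lambda)$. Moreover $M(s_J\cdot\lambda)=\bigcap_{\tau\in J}M(s_{2,\tau}\cdot\lambda)$, because $M(\lambda)$ is a tensor product over $\Sigma$. By exactness, the $\ol\cN_w$ are submodules of $\ol\cN$, and
\begin{equation}\label{eq:BGG}
\cN^{\cl}=\ol\cN\Big/\sum_{i,\tau}\ol\cN_{s_{i,\tau}},\qquad\qquad
\ol\cN_J=\bigcap_{\tau\in J}\ol\cN_{\{\tau\}} .
\end{equation}

\begin{lemma}\label{lem:split}
The $\Lambda$-modules $\ol\cN/\ol\cN_J$ and $\cN^{\cl}$ are finite free.
\end{lemma}

\begin{proof}
Let $Q$ be a submodule of $M(\lambda)$. By Proposition \ref{prop:exact}, the inclusion $\cM(Q)\subset\ol\cN$ stays injective after applying $\otimes_\Lambda L$. As $\ol\cN$ is finite free, the quotient has vanishing $\operatorname{Tor}_1^\Lambda(-,L)$, so it is free.
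\end{proof}

The next statement is implicit in the proof of \cite[Thm.~5.3.3]{BHS3}. The case we need can be checked directly.

\begin{lemma}\label{lem:rank}
The $R$-module $\cN$ and the $R_J$-module $\cN_J$ both have rank $m$.
\end{lemma}

\begin{proof}
Let $m_I$ be the rank of $\cN_I$ over $R_I$. Let $\fp_I\subset\ol R$ be the ideal defined by $\prod_{\tau\in I}C'\times\prod_{\tau\notin I}C$. The ring $\ol R/\fp_I$ is regular of dimension $d-3n$. By Proposition \ref{prop:eq}(iii), the localization $\ol R_{\fp_I}$ is a field.

Let $I'\subset I$. Then $\fp_I$ lies in $\Spec\ol R_{I'}$. The ring $R_{I'}$ is regular there, because $z_1$ vanishes on $P$ while no $z_{1,\tau}$ lies in $\fp_I$. So $\cN_{I'}$ is free at $\fp_I$, and
\[(\ol\cN_{I'})_{\fp_I}\text{ is a vector space of dimension $m_{I'}$ over }\ol R_{\fp_I}.\]
By Theorem \ref{thm:BHS}, $z_{i,\tau}$ annihilates $\ol\cN_{s_{i,\tau}}$ and $\fp_\emptyset$ annihilates $\cN^{\cl}$. We now localize \eqref{eq:BGG} three times.

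At $\fp_\emptyset$ all the $z_{i,\tau}$ are units, so $\ol\cN$ and $\cN^{\cl}$ agree there. By Lemma \ref{lem:split}, $\cN^{\cl}$ is MCM over the regular ring $\ol R/\fp_\emptyset$, hence free. Its fiber at the closed point is dual to $S^{\cl}_\lambda(K^p)[\chi]$. Thus $m_\emptyset=m$.

At $\fp_{\{\tau\}}$, for $\tau\in J$, the element $c_\tau\in\fp_\emptyset$ is a unit. So are all the $z_{i,\tau'}$ other than $z_{2,\tau}$. Hence $\ol\cN_{\{\tau\}}$ and $\ol\cN$ agree there, and $m_{\{\tau\}}=m$.

At $\fp_J$, each $\ol\cN_{\{\tau\}}$ with $\tau\in J$ gives an $m$-dimensional subspace of the $m$-dimensional space $\ol\cN_{\fp_J}$. Their intersection is the whole space, so $m_J=m$.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{thm:free} for small $K^p$]
Put $\cN_I^\vee=\Hom_{\Lambda[[t]]}(\cN_I,\Lambda[[t]])$. This $R_I$-module is free over $\Lambda[[t]]$ of the same rank as $\cN_I$. It is therefore MCM, with the same rank over $R_I$ as $\cN_I$. Since $R_J$ is regular, Lemma \ref{lem:rank} gives $\cN_J^\vee\simeq R_J^m$.

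By Lemma \ref{lem:split}, the inclusion $\ol\cN_J\subset\ol\cN$ splits over $\Lambda$. We obtain $R$-linear surjections
\[
\cN^\vee\twoheadrightarrow\cN^\vee/(t)=\Hom_\Lambda(\ol\cN,\Lambda)\twoheadrightarrow\Hom_\Lambda(\ol\cN_J,\Lambda)=\cN_J^\vee/(t)\simeq\ol R_J^{\,m}.
\]
The module $\cN^\vee$ has rank $m$ by Lemma \ref{lem:rank}. So Proposition \ref{prop:crit} gives
\begin{equation}\label{eq:free}
\cN^\vee\simeq R^m .
\end{equation}

Now $\cN\otimes_{\Lambda[[t]]}L=V^*$, and hence $\cN^\vee\otimes_{\Lambda[[t]]}L=V$. Thus $V$ is free of rank $m$ over $R\otimes_{\Lambda[[t]]}L$. This ring acts faithfully on $V$ with image $\mathbf T$, so it equals $\mathbf T$. It is the quotient of $R$ by a system of parameters, and its socle has dimension $2^r$ by Lemma \ref{lem:type}.
\end{proof}

\begin{remark}
Dualizing \eqref{eq:free} gives $\cN\simeq\omega_R^{\oplus m}$ and $\cM(M(\lambda))\simeq\omega_{\ol R}^{\oplus m}$, where $\omega$ denotes the dualizing module. This is the form of the result in \cite{HHS}.
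\end{remark}

\subsection{Arbitrary tame level}\label{ss:level}

\begin{proof}[End of the proof of Theorem \ref{thm:free}]
Suppose first that $K^p$ is small. We claim that $V^{\cl}=\mathfrak cV$ for an ideal $\mathfrak c\subset\mathbf T$ with one-dimensional socle. We saw that the surjection $\ol\cN/\fp_\emptyset\ol\cN\to\cN^{\cl}$ is bijective at $\fp_\emptyset$. Its kernel has dimension less than $\dim\Lambda$, so it is $\Lambda$-torsion. Hence $\Hom_\Lambda(\cN^{\cl},\Lambda)$ is the submodule of $\Hom_\Lambda(\ol\cN,\Lambda)\simeq\ol R^{\,m}$ killed by $\fp_\emptyset$, namely $\operatorname{Ann}_{\ol R}(\fp_\emptyset)\,\ol R^{\,m}$. Its image in $V$ is $V^{\cl}$, by Lemma \ref{lem:split}. So we can take for $\mathfrak c$ the image of $\operatorname{Ann}_{\ol R}(\fp_\emptyset)$. The socle of $V^{\cl}\simeq\mathfrak c^{\oplus m}$ has dimension $m$, which proves the claim.

For general $K^p$, choose a small normal open subgroup as in \S\ref{ss:forms}, and let $V'$, $\mathbf T'$, $\mathfrak c'$ be the objects attached to it. Averaging over $K^p$ is a $\mathbf T'$-linear projector from $V'$ onto $V$, which maps $V'^{\,\cl}$ onto $V^{\cl}$. So $V$ is a nonzero direct summand of a free module over the local ring $\mathbf T'$. It is therefore free, and $\mathbf T=\mathbf T'$. Moreover $V^{\cl}=\mathfrak c'V$, so the dimension of its socle $S^{\cl}_\lambda(K^p)[\chi]$ is the rank of $V$.
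\end{proof}

\section{Existence of very critical forms}\label{sec:exist}

We follow \cite[\S8]{HHS} in inducing a Hecke character from a cubic extension, and we use fields proposed there. The verification is shorter if $p$ is chosen last.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $F=\QQ(\sqrt3)$, $E=\QQ(\zeta_{12})$ and $E'=E(\zeta_7+\zeta_7^{-1})$. The extension $E/F$ is unramified at the finite places and split above $7$. The extension $E'/E$ is cyclic of degree $3$ and ramified exactly above $7$. Let $U$ be the group of the standard Hermitian form on $E^3$. It is quasi-split at the finite places because $3$ is odd.

Choose pairwise distinct integers $k_\sigma$, indexed by the embeddings $\sigma:E'\to\mathbb C$, with $k_{\ol\sigma}=-k_\sigma$. The character $\alpha\mapsto\prod_\sigma\sigma(\alpha)^{k_\sigma}$ is trivial on the totally real units, which have finite index in $\cO_{E'}^\times$. After scaling the $k_\sigma$ it is trivial on all units. It is then the infinity type of an everywhere unramified Hecke character $\Psi_0$. Let $\Psi$ be the quotient of $\Psi_0$ by its transform under the complex conjugation of $E'$. This character is conjugate self-dual and has type $(2k_\sigma)$.

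Choose a prime $p\equiv1\pmod{84}$ with $p-1>4|k_\sigma-k_{\sigma'}|$ for all $\sigma,\sigma'$. It splits completely in $E'$. Let $\psi$ be the $p$-adic character of $\Gal_{E'}$ attached to $\Psi$, and let $\rho$ be its induction to $\Gal_E$. At each place above $p$, $\rho$ is a sum of three crystalline characters. Their weights, and hence their slopes, differ pairwise by at least $2$. So $\rho$ is $\varphi$-generic there, with distinct weights and a $\varphi$-stable Hodge flag.

Let $\gamma$ generate $\Gal(E'/E)$. Suppose that $\ol\psi/\ol\psi^\gamma$ is trivial on $\Gal_{E'(\zeta_p)}$. Then it is the $j$-th power of the mod $p$ cyclotomic character for some $j$. Restricting to inertia at two complex conjugate places above $p$ gives
\[j\equiv2(k_\sigma-k_{\sigma'})\equiv-j\pmod{p-1}\]
for some $\sigma\ne\sigma'$, contrary to the choice of $p$. Also $E'\not\subset E(\zeta_p)$, because of the ramification at $7$. Hence $\ol\rho|_{\Gal_{E(\zeta_p)}}$ is absolutely irreducible. Its image is adequate since $p\ge8$ \cite[Appendix]{Tho}. The same conclusions hold for every twist of $\rho$ by a power of the cyclotomic character.

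Automorphic induction \cite{AC,Hen} attaches to $\Psi$ a cuspidal, conjugate self-dual, regular algebraic representation of $\GL_3(\Aff_E)$. It is unramified outside $7$, and its Galois representation is such a twist of $\rho$. By \cite[Thm.~5.4]{Lab} it descends to an automorphic representation $\pi$ of $U$ which is unramified outside $7$. So \eqref{TW} holds for a suitable $K^p$.

By $\varphi$-genericity, $\pi_p$ is an irreducible unramified principal series. Every ordering of the Frobenius eigenvalues thus occurs in its Jacquet module and gives a classical eigenform. At both places of $F$ above $p$, take the ordering whose flag is the Hodge flag. Then $r=2$, and Theorem \ref{thm:main} gives
\[\dim S^\dagger_\lambda(K^p)[\chi]=4\dim S^{\cl}_\lambda(K^p)[\chi]>0.\qedhere\]
\end{proof}

\end{document}
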